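\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\newcommand*{\Z}{\mathbb{Z}}

\title{A short proof of Bukh's bound\\ for symmetric linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bukh proved that for $k\geq 3$ a subset of $[1,N]$ in which
$a_1x_1+\dotsb+a_kx_k=a_1x_{k+1}+\dotsb+a_kx_{2k}$ cannot be solved in
distinct integers has size $O(N^{1/2-\varepsilon})$. We give a
self-contained proof that uses only the Cauchy--Schwarz inequality and the
pigeonhole principle. It yields an $\varepsilon$ of the optimal order
$1/\log\sum\abs{a_i}$.
\end{abstract}

\section*{Introduction}
How large can a set of integers be if a given linear equation cannot be
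solved in it? Ruzsa \cite{Ruz93} studied this question in general, and in
particular for the symmetric equation
\begin{equation}\label{theeq}
a_1x_1+\dotsb+a_kx_k=a_1x_{k+1}+\dotsb+a_kx_{2k}
\end{equation}
with non-zero integer coefficients. Write $\norm{a}_1=\sum\abs{a_i}$, and
let $R(N)$ be the maximum size of a set $A\subset\{1,\dotsc,N\}$ no $2k$
distinct elements of which satisfy \eqref{theeq}. Ruzsa proved that
$R(N)=O(N^{1/2})$ for $k\geq 2$, and that
$R(N)=\Omega(N^{1/2-C(k)/\log d})$ for the coefficients $(1,d,\dotsc,d)$.
He asked whether the exponent $1/2$ can be lowered for each individual
equation with $k\geq 3$.

Bukh \cite[theorem~1]{Buk08a} showed that it can be lowered by
$1/(c(k)\norm{a}_1)$. His proof rests on the hypergraph
Balog--Szemer\'edi--Gowers theorem \cite{SSV05}, Pl\"unnecke's inequality
and Ruzsa's triangle inequality. By means of a further theorem on sums of
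dilates \cite{Buk08b} he then replaced $\norm{a}_1$ with its logarithm.
Later work has extended the square-root bound to all equations of genus at
least two \cite{GHIM23}, and has found solutions that are non-degenerate in
a stronger sense when all the $a_i$ are equal \cite{FY26}.

The purpose of this note is to prove the logarithmic form of Bukh's theorem
without any of the tools just listed. Since
$\log_2\norm{a}_1\leq\norm{a}_1$, it contains the original form.

\begin{theorem}[Bukh]\label{thethm}
For $k\geq 3$ and non-zero integers $a_1,\dotsc,a_k$ we have
\begin{equation*}
R(N)=O\bigl(N^{\frac12-\frac{1}{c(k)\log_2\norm{a}_1}}\bigr).
\end{equation*}
\end{theorem}

Our argument gives $c(k)=32(k+1)(k+2)$. Its outline is that of
\cite{Ruz93,Buk08a}. Suppose $A$ has $M$ elements and no solution to
\eqref{theeq} in distinct integers. Let $E$ be the number of all solutions
to \eqref{theeq} in $A$, and let $Q$ be the number of solutions to
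$u+v=y+z$ in~$A$. It is easy to show that
\begin{equation*}
M^{2k}/N\ll E\ll QM^{2k-5}.
\end{equation*}
The trivial bound $Q\leq M^3$ gives $M=O(N^{1/2})$, and we need to save a
power of $M$ over it. So it is enough to show that a value of $Q$ close to
$M^3$ forces $E$ to be close to $M^{2k-1}$, which the upper bound forbids.

This is the step for which \cite{Buk08a} extracts a subset of $A$ with small
sumsets. We instead count walks in $A$, guided by the identities
\begin{align*}
z'&=2z-(z-u)-(z-v)-(u+v-z'),\\
z'&=z+x_i-(z-v)-(x_i+v-z').
\end{align*}
When $Q$ is close to $M^3$, there are many ways to move from $z$ to $z'$ so
that each term in parentheses lies in a fixed set of size about~$M$. Once
these terms are frozen by the pigeonhole principle, a move either doubles
$z$ or adds $x_i$ to it, up to an additive constant. After
$O(k\log\norm{a}_1)$ moves we reach $a_1x_1+\dotsb+a_kx_k$ plus a constant,
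and we are still in~$A$. Thus the form $a_1x_1+\dotsb+a_kx_k$ often takes
its value in a single translate of $A$, which makes $E$ large.

Counting chains of configurations and then encoding them by linear forms
that take few values is the method of Katz and Tao \cite{KT99}, who used it
in place of an argument of Balog--Szemer\'edi type in their work on the
Kakeya problem. Popular differences and path counting appear in Gowers's
proof of the Balog--Szemer\'edi theorem \cite{Gow98}. The idea of gaining a
logarithm from the binary expansions of the coefficients is taken
from~\cite{Buk08b}.

\section*{Proof}
We begin with notation and two standard consequences of the Cauchy--Schwarz
inequality. The main step is lemma~\ref{lemmain}, from which the theorem
follows by a short calculation.

Let $A$ be a set of $M\geq 1$ integers, and let $E$ and $Q$ count the
solutions in $A$ to \eqref{theeq} and to $u+v=y+z$ respectively. Define
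$\eta>0$ by
\begin{equation*}
Q=3\eta M^3.
\end{equation*}
Let $\rho(d)$ be the number of pairs $(u,v)\in A^2$ with $u-v=d$. Then
$\sum\rho(d)=M^2$ and $\sum\rho(d)^2=Q$. For $x\in A^k$ write
$\ip{a}{x}=a_1x_1+\dotsb+a_kx_k$. Since $E$ counts the pairs of vectors on
which this form takes equal values, Cauchy--Schwarz gives
\begin{equation}\label{cs}
E\geq\frac{\abs{\{x\in A^k:\ip{a}{x}\in S\}}^2}{\abs{S}}
\end{equation}
for every finite non-empty $S\subset\Z$.

\begin{lemma}\label{lemfour}
If $b_1,\dotsc,b_4$ are non-zero integers and $t\in\Z$, then the equation
$b_1x_1+\dotsb+b_4x_4=t$ has at most $Q$ solutions in~$A$.
\end{lemma}
\begin{proof}
Let $r(m)$ and $r'(m)$ count the solutions in $A$ to $b_1x_1+b_2x_2=m$ and
to $b_3x_3+b_4x_4=m$. Then
\begin{equation*}
\sum_m r(m)^2=\sum_{b_1d=b_2d'}\rho(d)\rho(d')\leq Q
\end{equation*}
by Cauchy--Schwarz, because each of $d,d'$ determines the other. Likewise
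$\sum r'(m)^2\leq Q$, and hence $\sum r(m)r'(t-m)\leq Q$.
\end{proof}

The next inequality is classical; see \cite[lemma~2.1]{KT99} for a more
general one. Walks are allowed to repeat vertices and edges.

\begin{lemma}\label{lemwalks}
In a bipartite graph with non-empty parts $X,Y$ and with $e$ edges, let
$W_L$ be the number of walks of length $2L$ that start in~$X$. If $L$ is a
power of two, then
\begin{equation*}
W_L\geq\abs{X}\left(\frac{e^2}{\abs{X}\abs{Y}}\right)^{L}.
\end{equation*}
\end{lemma}
\begin{proof}
A walk of even length is a pair of walks of half that length issuing from
its midpoint. So Cauchy--Schwarz gives $W_1\geq e^2/\abs{Y}$ and
$W_{2L}\geq W_L^2/\abs{X}$. Now use induction.
\end{proof}

\begin{lemma}\label{lemmain}
Let $L$ be a power of two. Suppose $a\in\Z^k$ is obtained from the zero
vector in $L$ steps, each of which either doubles the vector or adds $1$ to
one coordinate. Then $E\geq\eta^{4(k+2)L}M^{2k-1}$.
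\end{lemma}
\begin{proof}
Let $D=\{d:\rho(d)\geq\eta M\}$, so that $\abs{D}\leq M/\eta$. Call a triple
$(z,u,v)\in A^3$ \emph{good} if
\begin{equation*}
u+v-z\in A,\qquad z-u\in D,\qquad z-v\in D.
\end{equation*}
For given $z$ and $v$, exactly $\rho(z-v)$ elements $w\in A$ satisfy
$w+v-z\in A$. Hence, of the $3\eta M^3$ triples that meet the first
condition, at most $\eta M^3$ fail the third. By symmetry at most
$\eta M^3$ fail the second. So at least $\eta M^3$ triples are good.

Form a bipartite graph with parts $A^k\times A$ and $A^k\times A^2$ by
joining $(x,z)$ to $(x,u,v)$ whenever $(z,u,v)$ is good and
\begin{equation*}
x_i+v-z\in A\qquad\text{for all }1\leq i\leq k.
\end{equation*}
Each good triple gives $\rho(z-v)^k\geq(\eta M)^k$ edges, so there are at
least $\eta^{k+1}M^{k+3}$ edges. By lemma~\ref{lemwalks}, at least
$\eta^{2(k+1)L}M^{k+1+3L}$ walks of length $2L$ start in the first part.
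Such a walk consists of a single vector $x\in A^k$ and a sequence
\begin{equation*}
z_0,\ (u_1,v_1),\ z_1,\ \dotsc,\ (u_L,v_L),\ z_L.
\end{equation*}

Put $w_j=u_j$ if the $j$th step in the construction of $a$ is a doubling,
and $w_j=x_i$ if it adds $1$ to the $i$th coordinate. The \emph{code} of a
walk is the list consisting of $z_0\in A$ and, for $1\leq j\leq L$, the
numbers
\begin{equation*}
d_j=z_{j-1}-u_j\in D,\qquad d_j'=z_{j-1}-v_j\in D,\qquad
y_j=w_j+v_j-z_j\in A.
\end{equation*}
The first two memberships come from the edge between $(x,z_{j-1})$ and
$(x,u_j,v_j)$, and the third from the edge between $(x,u_j,v_j)$ and
$(x,z_j)$. There are at most $M(\abs{D}^2M)^L\leq\eta^{-2L}M^{1+3L}$ codes.
Therefore some code is shared by at least $\eta^{2(k+2)L}M^k$ walks.

For these walks $u_j=z_{j-1}-d_j$ and $v_j=z_{j-1}-d_j'$, and so
\begin{equation*}
z_j=
\begin{cases}
2z_{j-1}-(d_j+d_j'+y_j)&\text{if step $j$ is a doubling},\\
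z_{j-1}+x_i-(d_j'+y_j)&\text{if step $j$ adds $1$ to coordinate $i$}.
\end{cases}
\end{equation*}
These formulas recover the walk from $x$ and the code, so our walks have
pairwise different vectors~$x$. They also show, by induction on $j$, that
if $a^{(j)}$ is the vector obtained after $j$ steps, then
$z_j-\ip{a^{(j)}}{x}$ depends only on the code. In particular
$z_L=\ip{a}{x}+t$ with the same $t$ for all our walks. As $z_L\in A$, at
least $\eta^{2(k+2)L}M^k$ vectors $x\in A^k$ satisfy $\ip{a}{x}\in A-t$.
It remains to apply \eqref{cs} with $S=A-t$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thethm}]
Exchanging $x_i$ with $x_{k+i}$ changes the sign of $a_i$, so we take all
the $a_i$ positive. We build $a$ from the zero vector by reading the binary
expansions of $a_1,\dotsc,a_k$ together, from the highest position down.
This takes at most $\log_2\norm{a}_1$ doublings, and one addition for each
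non-zero digit. Since $a_i$ has at most
$\log_2(a_i+1)\leq\log_2\norm{a}_1$ non-zero digits, there are at most
$(k+1)\log_2\norm{a}_1$ steps. By first doubling the zero vector a suitable
number of times, we make the number of steps a power of two
$L\leq 2(k+1)\log_2\norm{a}_1$. Put $n=4(k+2)L$.

Let $A\subset\{1,\dotsc,N\}$ have $M=R(N)$ elements and no solution to
\eqref{theeq} in distinct integers. Then every solution has $x_i=x_j$ for
some $i<j$. Given $i$ and $j$, single out four variables other than $x_i$
and $x_j$, which is possible because $k\geq 3$. There are $M^{2k-5}$ ways to
assign the remaining $2k-4$ variables with $x_i=x_j$, and by
lemma~\ref{lemfour} each extends to at most $Q$ solutions. Thus
\begin{equation}\label{upper}
E\leq\binom{2k}{2}M^{2k-5}Q\leq 6k^2\eta M^{2k-2}.
\end{equation}
On the other hand, \eqref{cs} with $S=\{1,\dotsc,\norm{a}_1N\}$ gives
$E\geq M^{2k}/(\norm{a}_1N)$, and lemma~\ref{lemmain} gives
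$E\geq\eta^nM^{2k-1}$. Comparing each with \eqref{upper}, we get
\begin{equation*}
M^2\leq 6k^2\eta\norm{a}_1N\qquad\text{and}\qquad\eta^{n-1}M\leq 6k^2.
\end{equation*}
Eliminating $\eta$ yields $M^{2n-1}\leq(6k^2)^n(\norm{a}_1N)^{n-1}$, whence
\begin{equation*}
M\leq 6k^2\bigl(\norm{a}_1N\bigr)^{\frac12-\frac{1}{4n-2}}.
\end{equation*}
This proves the theorem, because $4n\leq 32(k+1)(k+2)\log_2\norm{a}_1$.
\end{proof}

\section*{Conclusion}
By Ruzsa's lower bound for the coefficients $(1,d,\dotsc,d)$, the logarithm
in theorem~\ref{thethm} cannot be replaced by a more slowly growing function
of~$\norm{a}_1$. We have not tried to optimize $c(k)$, but its dependence on
$k$ is easy to remove. Split $\{1,\dotsc,k\}$ into blocks of size $3$, $4$
or $5$, and solve the symmetric equations of the blocks one after another,
each time in unused elements of~$A$. Together these solutions form a
solution to \eqref{theeq} in distinct integers. Since fewer than $2k$
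elements are ever set aside, the theorem holds for every $k\geq 3$ with
$c(5)=1344$ in place of~$c(k)$.

\begin{thebibliography}{GHIM23}

\bibitem[Buk08a]{Buk08a}
Boris Bukh.
\newblock Non-trivial solutions to a linear equation in integers.
\newblock {\em Acta Arith.}, 131(1):51--55, 2008.
\newblock arXiv:math/0703767.

\bibitem[Buk08b]{Buk08b}
Boris Bukh.
\newblock Sums of dilates.
\newblock {\em Combin. Probab. Comput.}, 17(5):627--639, 2008.
\newblock arXiv:0711.1610.

\bibitem[FY26]{FY26}
Bryce Frederickson and Liana Yepremyan.
\newblock Generic solutions to symmetric linear equations.
\newblock arXiv:2610.02177, 2026.

\bibitem[GHIM23]{GHIM23}
Ant\'onio Gir\~ao, Eoin Hurley, Freddie Illingworth, and Lukas Michel.
\newblock Abundance: asymmetric graph removal lemmas and integer solutions
to linear equations.
\newblock arXiv:2310.18202, 2023.

\bibitem[Gow98]{Gow98}
W.~T. Gowers.
\newblock A new proof of {S}zemer\'edi's theorem for arithmetic progressions
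of length four.
\newblock {\em Geom. Funct. Anal.}, 8(3):529--551, 1998.

\bibitem[KT99]{KT99}
Nets~Hawk Katz and Terence Tao.
\newblock Bounds on arithmetic projections, and applications to the {K}akeya
conjecture.
\newblock {\em Math. Res. Lett.}, 6:625--630, 1999.
\newblock arXiv:math/9906097.

\bibitem[Ruz93]{Ruz93}
Imre~Z. Ruzsa.
\newblock Solving a linear equation in a set of integers. {I}.
\newblock {\em Acta Arith.}, 65(3):259--282, 1993.

\bibitem[SSV05]{SSV05}
B.~Sudakov, E.~Szemer\'edi, and V.~H. Vu.
\newblock On a question of {E}rd{\H o}s and {M}oser.
\newblock {\em Duke Math. J.}, 129(1):129--155, 2005.

\end{thebibliography}

\end{document}
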